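# Global Taming of Nonlinear Vibration in Gear Systems

Claude

*Autonomous unpublished manuscript*

A gear system with backlash can have several attractors, so a regular response from one initial condition does not show that chaos has been removed. We prove an explicit criterion under which every motion of a gear train converges to a single periodic motion with the teeth in permanent contact. It allows any number of meshes and shafts, any clearances and arbitrarily light damping, and its constant is optimal within a factor of 1.82. For one gear pair we find the exact threshold of stiffness modulation. For a gearbox with a flexible shaft and small modulation, exactly one shaft stiffness tames the system for all excitation amplitudes. A weak additional torque then reduces the vibration amplitude at the teeth to zero. Deeper modulation is treated by a single load pulse.

## 1 Introduction

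Backlash and a variable meshing stiffness produce jumps, subharmonics and chaos in gears [1]. Litak and Friswell [2] simulated two nonfeedback remedies. A resonance term made the motion more regular, but increased its amplitude and created further attractors. A flexible shaft gave smaller, regular vibrations for one stiffness and hyperchaos for another.

Halse *et al.* [3] later showed that a permanent contact motion can coexist with many stable rattling motions. Analytical work on chaos and its nonfeedback control in gears and related oscillators has used Melnikov's method [4–6]. Individual periodic motions have been studied by harmonic balance [7]. Neither approach excludes coexisting attractors.

Global results come from control theory. The circle criterion, applied to one gear pair of unit stiffness, needs a damping ratio $\zeta\ge 1/2$, whereas $\zeta=0.08$ in [2]. Multiplier tests [8, 9] are finer, but a multiplier must be found for each system. Karafyllis and Krstic [10] prove global entrainment of smooth systems by sufficiently small inputs. We know of no earlier closed-form criterion for global convergence of a lightly damped gear train with backlash and variable stiffness.

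Here we first treat the gear pair with a resonance term (Theorem 1). We then prove the main criterion for arbitrary trains (Theorem 2) and apply it to the flexible shaft (Theorem 3). The resulting tuning is that of the classical vibration neutraliser [11]; what is new is its validity for all initial conditions of the nonlinear system. Finally, we determine exactly when a load pulse can remove rattling (Theorem 4). All numbers quoted are evaluations of closed formulae.

## 2 Gear Train Model

Written in the time $t=\tau/\omega$, the one stage model of [2] is

$$\ddot x+2\zeta\dot x+k(t)g(x,\eta)=B(t)+u(t),\qquad B(t)=B_0+B_1\cos(\omega t+\Theta), \tag{1}$$

where $\zeta,B_0>0$, $B_1\ge0$ and $u$ is a control torque. For a clearance $\eta\ge 0$,

$$g(x,\eta)=\begin{cases}x,&x\ge0,\\ 0,&-\eta<x<0,\\ x+\eta,&x\le-\eta.\end{cases}$$

More generally, a train with mesh deflections $x_j=b_j^Tq$ obeys

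$$M\ddot q+C\dot q+Kq+\sum_j b_j\,k_j(t)\,g(b_j^Tq,\eta_j)=P(t). \tag{2}$$

The matrices are symmetric, with $M\succ0$ and $C,K\succeq0$. The stiffnesses $k_j>0$ and the load $P$ are bounded, measurable and $2\pi/\omega$-periodic. Bounds on such functions are understood almost everywhere.

Replacing $g(x,\eta)$ by $x$ gives the linear *contact system*. A *contact motion* is a $2\pi/\omega$-periodic solution $q^*$ of that system with all $p_j=b_j^Tq^*>0$. It also solves Eq. (2).

We call the train **globally tamed** if the contact system is exponentially stable and every solution of Eq. (2) converges to a contact motion. Each solution then stays in contact after a finite time, so all its Lyapunov exponents are negative. Chaos, hyperchaos, subharmonics and coexisting attractors are all excluded.

Given a contact motion, put $z=q-q^*$ and $y_j=b_j^Tz$. Then

$$M\ddot z+C\dot z+Kz+\sum_jb_jf_j=0,\qquad f_j=k_j\,[g(p_j+y_j,\eta_j)-p_j]. \tag{3}$$

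The corners of $f_j$ move with time. The following observation transfers all time dependence to a scalar factor. Bounding a nonlinearity by multiples of a fixed monotone function is a known device [9]; here the bounds are fixed by the tooth force $kp$. We drop the index $j$.

**Lemma.** *Let $\bar p>0$, and let both $k(t)$ and $k(t)p(t)/\bar p$ lie in $[l_-,l_+]$. Put $h(y)=g(\bar p+y,\eta)-\bar p$ and $H(y)=\int_0^yh$. Along any solution, $f=a(t)h(y)$ with $l_-\le a\le l_+$, and $a=k$ when $y\ge0$. Moreover,*

$$\frac{\bar p}{\bar p+\eta}\le\frac{h(y)}{y}\le1,\qquad h^2\le2H. \tag{4}$$

*Proof.* For $y\ge0$ we have $f=ky$ and $h=y$. For $y<0$,

$$-f=\min\{k|y|,\max(kp,\,k(|y|-\eta)_+)\},\qquad -h=\min\{|y|,\max(\bar p,\,(|y|-\eta)_+)\}.$$

Each entry in the first expression lies between $l_-$ and $l_+$ times the corresponding entry in the second. Taking maxima and minima preserves these bounds. The formula for $h$ gives the first part of (4). The second holds because $(2H-h^2)'=2h(1-h')$ is nonnegative for $y>0$ and nonpositive for $y<0$. ∎

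## 3 Vibrations of a Gear Pair with a Resonance Term

We begin with Eq. (1). For $\zeta^2<k_-\le k_+$ define

$$t_-=\frac{\arccos(\zeta/\sqrt{k_-})}{\sqrt{k_--\zeta^2}},\qquad t_+=\frac{\pi-\arccos(\zeta/\sqrt{k_+})}{\sqrt{k_+-\zeta^2}},$$

$$G(k_-,k_+)=\sqrt{k_+/k_-}\;e^{-\zeta(t_-+t_+)}. \tag{5}$$

Consider a linear oscillator with stiffness $k_-$ on the way out from equilibrium and $k_+$ on the way back. These stages last $t_-$ and $t_+$, and together multiply the speed by $G$. This is the classical worst-case switching for linear systems [12]. We show that backlash cannot make it worse.

**Theorem 1.** *Let $p$ be a contact motion of Eq. (1). Suppose that $k(t)\in[k_-,k_+]\subseteq[l_-,l_+]$ with $l_->\zeta^2$, and that $kp/\bar p\in[l_-,l_+]$ for some $\bar p>0$. If*

$$G(k_-,k_+)\,G(l_-,l_+)<1, \tag{6}$$

*then the pair is globally tamed for every $\eta$. If $G(k_-,k_+)\ge1$, there are a frequency and a stiffness with values in $[k_-,k_+]$ for which no periodic torque tames it globally.*

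*Proof.* Put $v=\dot y$ and $\xi=\operatorname{sgn}(y)\sqrt{2H(y)}$. By the Lemma,

$$\dot\xi=sv,\qquad \dot v=-2\zeta v-as\xi,\qquad s=h/\xi\in(0,1].$$

For $\xi\ge0$ and a constant $\kappa>\zeta^2$, define $R>0$ and $\theta\in[0,\pi]$ by

$$R\sin\theta=\sqrt{\kappa-\zeta^2}\,\xi,\qquad R\cos\theta=v+\zeta\xi.$$

The function $I_\kappa=\ln R+\zeta\theta/\sqrt{\kappa-\zeta^2}$ has $\partial_\xi I_\kappa=(2\zeta v+\kappa\xi)/R^2$ and $\partial_vI_\kappa=v/R^2$. Hence

$$R^2\dot I_\kappa=-2\zeta(1-s)v^2+s(\kappa-a)\xi v. \tag{7}$$

Let $U=I_{k_-}$ for $v\ge0$ and $U=I_{k_+}+\text{const}$ for $v\le0$, with the two parts matched on $v=0$. By Eq. (7), $U$ does not increase while $y>0$. On $\xi=0$ it equals $\ln v$ for $v>0$ and $\ln|v|-\ln G(k_-,k_+)$ for $v<0$.

An excursion into $y>0$ therefore multiplies the speed by at most $G(k_-,k_+)$. Since $e^U$ is positive and homogeneous of degree one, the state during the excursion is bounded by a constant times the entry speed. The same argument in $y<0$ gives the factor $G(l_-,l_+)$.

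If $y$ has infinitely many zeros, (6) gives $(y,v)\to0$. Otherwise $(y,v)$ is bounded and $(v+2\zeta y)^{\cdot}=-ah(y)$ eventually has one sign. Then $\int|y|\,dt<\infty$ by (4), and the boundedness of $v$ and $\dot v$ again gives $(y,v)\to0$. Taking $h(y)=y$ shows that all free motions of the contact system decay. By Floquet theory, that system is exponentially stable.

Conversely, let $k$ alternate between $k_-$ and $k_+$ for times $t_-$ and $t_+$. The contact system then has the Floquet multiplier $-G(k_-,k_+)$, which no torque can change. ∎

The torque $u=k\bar p-B$ gives $p\equiv\bar p$, so we may take $l_\pm=k_\pm$. Thus global taming is possible for all waveforms in $[k_-,k_+]$ and all frequencies **if and only if** $G(k_-,k_+)<1$. For $\zeta=0.08$ and $k_\pm=1\pm\varepsilon$, the threshold lies between $\varepsilon=0.245$ and $0.25$.

Now take the resonance term $u=D\cos(\omega t+\Theta')$ of [2], with $k\equiv1$ and $\zeta=0.08$. Since $\ln G(1,1)<-0.25$ and $\ln G(1/3,1)<0.22$, it suffices that $\min p\ge\frac13\max p$. Equivalently,

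$$|B_1e^{i\Theta}+De^{i\Theta'}|\le\tfrac12B_0\,|1-\omega^2+2i\zeta\omega|. \tag{8}$$

No contact motion exists once the left side reaches twice this bound. For $\omega=1.5$, $B_0=1$ and $B_1=4$, the choice $D=3.37$, $\Theta'=\Theta+\pi$ tames the pair globally, while no $D<2.72$ can do so. A weak resonance term alone is therefore insufficient.

## 4 Vibrations of a General Gear Train

The phase plane is no longer available for Eq. (2). Nevertheless, only the mesh damping and the lowest natural frequency are needed.

**Theorem 2.** *Let $0<\delta<1$ and $(1-\delta)^2\kappa_j\le k_j(t)\le\kappa_j$. Put $K_Z=\sum_j\kappa_jb_jb_j^T$. Suppose that $\Omega,\vartheta>0$ satisfy*

$$K+K_Z\succeq\Omega^2M,\qquad C\succeq\vartheta K_Z,$$

*and that $M\ddot q+C\dot q+(K+K_Z)q=0$ has no undamped mode. If*

$$\delta<\frac{\sqrt3}{2}\,\vartheta\,\Omega, \tag{9}$$

*then the contact system is exponentially stable and has a unique periodic solution. If the tooth forces of that solution satisfy*

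$$\inf_t k_jp_j\ge(1-\delta)^2\sup_t k_jp_j>0\quad\text{for all }j, \tag{10}$$

*then the train is globally tamed for all clearances $\eta_j$. The constant $\sqrt3/2$ cannot be replaced by any number above $\pi/2$.*

All the hypotheses concern linear systems.

We use the strict Kalman–Yakubovich–Popov lemma [13]. Let $\dot Z=\mathcal AZ+\mathcal Bw$, where $\mathcal A$ has no eigenvalue on the imaginary axis, and let $Q(Z,w)$ be a real quadratic form. Suppose that its Hermitian extension is negative at $Z=(i\varpi-\mathcal A)^{-1}\mathcal Bw$ for all $w\ne0$ and all $\varpi\in\mathbb R\cup\{\infty\}$. Then there are a real quadratic form $W(Z)$ and $c>0$ such that $\dot W+Q\le-c|Z|^2$. Controllability is not required.

*Proof.* Multiplying $b_j$ and $\eta_j$ by $\sqrt{\kappa_j}$ and dividing $k_j$ by $\kappa_j$, we may assume $\kappa_j=1$. Let $J$ have columns $b_j$, and put $y=J^Tz$, $v=\dot y$ and $Z=(z,\dot z)$.

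Under (10), the Lemma with $\bar p_j=\sup k_jp_j$ gives

$$f_j=a_j(t)h_j(y_j),\qquad (1-\delta)^2\le a_j\le1. \tag{11}$$

The unforced contact system has the same form, with $h_j(y)=y$ and $a_j=k_j$. It is therefore enough to prove exponential decay in Eq. (3) for all measurable $a_j$ satisfying (11).

Put $\Lambda=3\vartheta^2/\delta^2$, so that (9) reads $\Lambda\Omega^2>4$. By (4), we can choose $\sigma>0$ so small that

$$\sigma\le f_j/y_j\le1,\qquad (2+\sigma/2)^2\le\Lambda\Omega^2. \tag{12}$$

*Energy balance.* Let

$$E=\tfrac12\dot z^TM\dot z+\tfrac12z^TKz+(1-\delta)\sum_jH_j(y_j).$$

By (4), $E$ is bounded above and below by positive multiples of $|Z|^2$. On the interval in (11) we have $|a_j-(1-\delta)|\le\delta\sqrt{a_j}$. Also $\sum a_jh_j^2\le f\cdot y$. Therefore

$$\dot E\le-\vartheta|v|^2+\delta\sqrt{f\cdot y}\,|v|\le\frac{\delta^2}{6\vartheta}\left(3f\cdot y-\Lambda|v|^2\right). \tag{13}$$

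*Frequency estimate.* Write Eq. (3) as $M\ddot z+C\dot z+(K+JJ^T)z=Jw$, with $w=y-f$. By hypothesis, this linear system has no eigenvalue on the imaginary axis. Define

$$\begin{aligned}Q&=3f\cdot y-\Lambda|v|^2+(f-\sigma y)\cdot(y-f)\\&=(4+\sigma)f\cdot y-|f|^2-\sigma|y|^2-\Lambda|v|^2.\end{aligned}$$

A harmonic response at frequency $\varpi$ satisfies $v=i\varpi y$ and $\operatorname{Re}y^*f=z^*(\varpi^2M-K)z$.

If $|\varpi|\le\Omega$, the inequality $\Omega^2M\preceq K+JJ^T$ gives $\operatorname{Re}y^*f\le|v|^2/\Omega^2$. If $|\varpi|\ge\Omega$, completing the square gives

$$(4+\sigma)\operatorname{Re}y^*f-|f|^2\le(2+\sigma/2)^2|y|^2\le(2+\sigma/2)^2|v|^2/\Omega^2.$$

In both cases (12) yields $Q\le-\sigma|y|^2$. If $y=0$, or if $\varpi=\infty$, then $Q=-|w|^2$. Thus $Q<0$ whenever $w\ne0$, and the form $W$ exists.

*Lyapunov function.* Put $V=6\vartheta E/\delta^2+W$. By (12) and (13),

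$$\dot V\le-(f-\sigma y)\cdot(y-f)-c|Z|^2\le-c|Z|^2. \tag{14}$$

Clearly $|V|\le c_1|Z|^2$ for some $c_1$. It remains to show that $V$ is positive.

Start from any $Z_0$ and choose $a_j\equiv1-\delta$, which (11) allows. Then $E$ does not increase, so $Z$ and $V$ are bounded. Inequality (14) gives $\int_0^\infty|Z|^2dt<\infty$, so $V\to0$ along a sequence of times. Since $|\dot Z|\le c_2|Z|$ for some $c_2$,

$$V(Z_0)\ge c\int_0^\infty|Z|^2dt\ge\frac{c}{2c_2}|Z_0|^2.$$

The function $V$ does not depend on the $a_j$. Hence (14) proves global exponential decay for every admissible choice of them.

*Optimality.* For one pair with $\kappa=1$ we have $\vartheta\Omega=2\zeta$. If $\delta=c_0\vartheta\Omega$, Eq. (5) gives

$$\ln G\big((1-\delta)^2,1\big)=(2c_0-\pi+o(1))\,\zeta\qquad(\zeta\to0).$$

For $c_0>\pi/2$ and small $\zeta$, the two-level stiffness of Theorem 1 is unstable. Under the load $k(t)\bar p$ it nevertheless satisfies (10). ∎

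## 5 Vibrations of a Gear System with a Tuned Shaft

We now attach a disk to one wheel by a shaft of stiffness $k_S>0$. The equations of [2] are

$$\ddot x_1+F+\beta_1k_Sx_2=B(t),\qquad \ddot x_2+\beta_2k_Sx_2+\beta_3F=0, \tag{15}$$

with $F=2\zeta\dot x_1+k(t)g(x_1,\eta)-u(t)$. We have included an optional pair of opposing torques $u$ on the two wheels; in [2], $u=0$. In terms of the inertias $I_i$ and radii $r_i$,

$$\beta_1=\frac1{I_2},\qquad \beta_2=\frac1{I_2}+\frac1{I_3},\qquad \beta_3=\frac{r_2^2/I_2}{r_1^2/I_1+r_2^2/I_2}.$$

Introduce

$$\nu^2=\beta_2k_S,\qquad \mu=\frac{\beta_1\beta_3}{\beta_2}\in(0,1),\qquad \gamma^2=(1-\mu)\nu^2,\qquad F_0=\frac{B_0}{1-\mu}.$$

In the coordinates $Y=\beta_1x_2/\beta_2$ and $X=x_1-Y$, Eqs. (15) become

$$\ddot X+(1-\mu)F=B,\qquad \ddot Y+\nu^2Y+\mu F=0. \tag{16}$$

This is Eq. (2) with

$$M=\operatorname{diag}\Big(\frac1{1-\mu},\frac1\mu\Big),\quad K=\operatorname{diag}\Big(0,\frac{\nu^2}\mu\Big),\quad b=(1,1)^T,\quad C=2\zeta bb^T.$$

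For a constant meshing stiffness $\kappa$, the lowest natural frequency $\Omega_\kappa$ is the smaller positive root of $\Omega^4-(\kappa+\nu^2)\Omega^2+\kappa\gamma^2=0$. An undamped mode would have $x_1=F=0$, hence $X=Y=0$, so there is none.

Call $\rho\in(0,1)$ *admissible* if

$$1+\rho-\sqrt{1-\rho^2}<\sqrt3\,\zeta\,\Omega_{1+\rho}. \tag{17}$$

This is (9) for the band $[1-\rho,1+\rho]$. Every sufficiently small $\rho$ is admissible.

By Eq. (16), Fourier components at frequency $\varpi$ obey

$$(\gamma^2-\varpi^2)\hat F-\varpi^2(\nu^2-\varpi^2)\hat x_1=(\nu^2-\varpi^2)\hat B. \tag{18}$$

The function $\Delta(\varpi)=(1+2i\zeta\varpi)(\gamma^2-\varpi^2)-\varpi^2(\nu^2-\varpi^2)$ has no real zeros. Put

$$L^2=2\sum_{n\ge1}\left|\frac{\gamma^2-n^2\omega^2}{\Delta(n\omega)}\right|^2,\qquad \chi=\frac{B_1|\nu^2-\omega^2|}{F_0|\Delta(\omega)|}.$$

As in [2], the amplitude $A$ is half the range of $x_1$ in the steady state.

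**Theorem 3.** *Let $|k(t)-1|\le\varepsilon<1$, with any waveform, and let $\eta$ be arbitrary.*

*(a) Let $u=0$ and $(L+\chi)\varepsilon<1$. Put $\Pi=(1+\chi)/(1-(L+\chi)\varepsilon)$. If $(1+\varepsilon)\Pi-1\le\rho$ for an admissible $\rho$, then the system is globally tamed and $A\le(\Pi-1)F_0/(1-\rho)$.*

*(b) There is $\varepsilon_0(\zeta,\mu,\omega)>0$ such that, for $\varepsilon\le\varepsilon_0$ and $u=0$, the choice*

$$k_S=\omega^2/\beta_2 \tag{19}$$

*tames the system globally for all $B_0>0$, $B_1$ and $\Theta$. No other $k_S$ does so.*

*(c) Let $\varepsilon$ be admissible and $\gamma\ne\omega$. Then the torque*

$$u=(k(t)-1)F_0-D_*\cos(\omega t+\Theta),\qquad D_*=B_1\frac{\nu^2-\omega^2}{\gamma^2-\omega^2}, \tag{20}$$

*tames the system globally with $A=0$. Under (19), $|u|\le\varepsilon F_0$, however large $B_1$ is.*

*Proof.* (a) Since $\varepsilon\le\rho$, Theorem 2 gives a periodic solution of the contact system. Let $p$ be its deflection, $p_0$ the mean of $p$, and $d=k-1$. Then $F=p+2\zeta\dot p+dp$.

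Equation (18) at $\varpi=0$ shows that $kp$ has mean $F_0$. Thus $F_0\le|p_0|+\varepsilon\|p\|$, where $\|\cdot\|$ is the supremum norm. The other harmonics, summed using the Cauchy–Schwarz inequality and Parseval's identity, give

$$\|p-p_0\|\le L\varepsilon\|p\|+\chi F_0\le(L+\chi)\varepsilon\|p\|+\chi|p_0|.$$

Consequently $\|p\|\le\Pi|p_0|$, and

$$\|p-p_0\|\le(\Pi-1)|p_0|,\qquad \|kp-p_0\|\le\big((1+\varepsilon)\Pi-1\big)|p_0|. \tag{21}$$

Since $kp$ has positive mean and $\rho<1$, we obtain $0<p_0\le F_0/(1-\rho)$ and $kp/p_0\in[1-\rho,1+\rho]$. This is condition (10), so Theorem 2 applies. The bound on $A$ follows from (21).

(b) Under (19) we have $\chi=0$. The hypothesis of (a) then holds for small $\varepsilon$ and does not involve the load.

Conversely, any contact motion has $p>0$, and $kp$ has mean $F_0$. Its first harmonics therefore satisfy

$$|\hat x_1|\le\frac{F_0}{1-\varepsilon},\qquad |\hat F|\le F_0+2\zeta\omega|\hat x_1|.$$

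If $\nu\ne\omega$, Eq. (18) then bounds $B_1$.

(c) Take $x_1\equiv F_0$, so that $F=F_0+D_*\cos(\omega t+\Theta)$, and put $Y=(B-F)/\nu^2$. Substitution shows that Eqs. (16) hold. The tooth force $kF_0$ satisfies (10), and Theorem 2 applies. ∎

As an example, take $\zeta=0.08$ and $\omega=1.5$ from [2], with the tuning (19). Let $\mu=0.1$, which corresponds to equal wheels and $I_3=I_2/4$. Then $\Omega_{9/8}^2>0.93$. For $\rho=1/8$ the left side of (17) is below $0.1329$ and the right side is above $0.1336$, so this value is admissible.

To estimate $L$, put

$$m(\varpi)=\frac{\varpi^2(\nu^2-\varpi^2)}{\gamma^2-\varpi^2}=\varpi^2\left(1+\frac{0.225}{2.025-\varpi^2}\right). \tag{22}$$

The terms of the sum defining $L^2$ are $|1+2i\zeta n\omega-m(n\omega)|^{-2}$. Here $m(\omega)=0$, and $m(n\omega)-1\ge2.25(n^2-1)-1\ge1.4n^2$ for $n\ge2$. Hence $L<1.45$ for every $\zeta$.

The system is therefore globally tamed in each of the following cases, for every $B_0>0$, $B_1$, $\Theta$ and $\eta$.

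| Stiffness waveform | Modulation | Control |
|---|---|---|
| arbitrary | $\varepsilon\le0.045$ | shaft alone |
| sinusoidal, frequency $\omega$ | $\varepsilon\le0.125$ | shaft alone |
| arbitrary | $\varepsilon\le0.125$ | shaft and torque (20), with $A=0$ |

The first and third rows follow directly from Theorem 3. For the second, write $dp=dp_0+d(p-p_0)$ in the proof of (a). The harmonic $dp_0$ enters $p-p_0$ with the factor $-1/(1+2i\zeta\omega)$, and enters $kp-p_0$ with the factor $2i\zeta\omega/(1+2i\zeta\omega)$. Thus $\|p-p_0\|\le\varepsilon|p_0|/(1-L\varepsilon)$, and

$$\|kp-p_0\|\le\left(2\zeta\omega\varepsilon+\frac{(1+L)\varepsilon^2}{1-L\varepsilon}\right)|p_0|\le0.08\,|p_0|,$$

which gives (10).

For the load $B_0=1$, $B_1=4$ of [2], the third row needs only $|u|<0.14$. The bare pair of Section 3 needed $D\ge2.72$.

## 6 Vibrations of a Gear System after a Load Pulse

Outside (9) and (10), rattling attractors may coexist with the contact motion. Pulses are a familiar means of switching between attractors [14]. For gears, one fixed pulse suffices, with no knowledge of the state.

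Let $q^*$ be a contact motion of Eq. (2), and put $r=q^*(0)$, so that all $b_j^Tr>0$. For a profile $s=s(t-t_0)\ge0$, add the load

$$P_s=Mr\ddot s+Cr\dot s+\Big(K+\sum_jk_jb_jb_j^T\Big)rs. \tag{23}$$

**Theorem 4.** *If the contact system is exponentially stable, there is a smooth profile $s$ of finite duration with the following property. For each bounded set of initial conditions and every sufficiently late $t_0$, all solutions from that set converge to $q^*$ under the pulse (23). Conversely, if some nonfeedback load makes all solutions from a nonempty open set converge to $q^*$, then the contact system is exponentially stable.*

*Proof.* The deviation $z=q-q^*-rs$ obeys the contact system with the force $\sum b_jk_j(x_j-g(x_j,\eta_j))$. Since $|x-g(x,\eta)|\le\eta$,

$$|Z(t)|\le c_3e^{-\lambda t}|Z(0)|+R.$$

Here $c_3e^{-\lambda t}$ bounds the linear evolution over any interval of length $t$, and $R$ is independent of $s$. For late $t_0$ we thus have $|Z|\le R+1$ on $[t_0,\infty)$.

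Let $s$ rise to a plateau of height $S$ and length $T$, then return to zero, where

$$S\,b_j^Tr\ge|b_j|(R+1),\qquad c_3^2e^{-\lambda T}|b_j|(R+1)<\min_tp_j\quad\text{for all }j.$$

By the first condition, all teeth are in contact on the plateau, so $Z$ evolves freely under the contact system. By the second, this free evolution keeps $|b_j^Tz|<p_j$ at all later times. Contact is never lost again, and $Z\to0$.

For the converse, consider the initial conditions whose solutions have all $x_j\ge0$ for $t\ge n$. These closed sets, for $n=1,2,\dots$, cover the given open set. By Baire's theorem one of them contains a ball. Differences of solutions from this ball obey the unforced contact system for $t\ge n$, tend to zero and span its state space. Floquet theory gives exponential stability. ∎

For the tuned shaft, the stability hypothesis holds even when the stiffness varies by a factor of three. The proof pairs Floquet harmonics, in the spirit of Willems' test for periodic gains [15].

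**Proposition.** *For $\nu=\omega=1.5$, $\mu=0.1$ and any $\zeta>0$, the contact system of Eqs. (15) is exponentially stable for every waveform with $2/3\le k(t)\le2$.*

*Proof.* The system is stable for $k\equiv1$. Deforming $k$ linearly to this constant, we see that it suffices to exclude Floquet multipliers of modulus one throughout the band.

Such a multiplier gives a nonzero deflection $y=\sum y_ne^{i\varpi_nt}$, with $\varpi_n=\alpha+n\omega$ real. By Eq. (18), the coefficients of $ky$ are $(m(\varpi_n)-2i\zeta\varpi_n)y_n$. The exception is $\varpi_n=\pm\gamma$, where $y_n=0$, and we omit those terms.

Now $k|y|^2$ is real and $(k-\frac23)(k-2)|y|^2\le0$. Taking means, and dropping nonnegative terms in the inequality, we obtain

$$\sum_n\varpi_n|y_n|^2=0,\qquad \sum_nN(\varpi_n)|y_n|^2\le0,\qquad N=(m-\tfrac23)(m-2). \tag{24}$$

Put $\psi(a)=N(a)/a$. We claim that

$$\psi(a)+\psi(b)>0\quad\text{for positive }a,b\ne\gamma\text{ with }a+b\in\{1.5,\,3,\,4.5,\dots\}. \tag{25}$$

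Granting this, take $a=\varpi_n>0$ and $b=-\varpi_l>0$, multiply by $ab|y_n|^2|y_l|^2$, and sum over $n$ and $l$. By the first relation in (24), the result is

$$S_0\sum_{\varpi_n\ne0}N(\varpi_n)|y_n|^2,\qquad S_0=\sum_{\varpi_n>0}\varpi_n|y_n|^2.$$

It is positive if $S_0>0$. If $S_0=0$, then $y$ is a nonzero constant. As $N(0)>0$, both cases contradict (24).

To prove (25), note that $m$ increases on each side of $\gamma$, is convex on $(0,\gamma)$ and is nonpositive on $(\gamma,1.5]$. Equation (22) gives the following values, to three decimals.

| $\varpi$ | 0.60 | 0.66 | 0.75 | 0.84 | 0.90 | 1.21 | 1.31 | 1.69 | 1.79 |
|---|---|---|---|---|---|---|---|---|---|
| $m$ | 0.409 | 0.497 | 0.649 | 0.826 | 0.960 | 2.051 | 2.966 | 2.083 | 2.593 |

We may assume $\psi(a)\le0$. Then $a\in(0.75,1.21)\cup(1.5,1.69)$ and $-\psi(a)\le4/(9a)<0.6$. There are five cases.

1. If $b\ge1.79$, then $\psi(b)\ge\psi(1.79)>0.63$, because $m(b)/b$ increases there.
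2. If $a>1.5$ and $b=3-a>1.31$, then $m(b)\le0$ or $m(b)>2.96$. Hence $\psi(b)\ge8/9$.
3. If $b=1.5-a$ and $a\ge0.9$, then $\psi(b)\ge\psi(0.6)>0.68$.
4. If $b=1.5-a$ and $0.84\le a\le0.9$, then $\psi(b)\ge\psi(0.66)>0.38$, while $-\psi(a)\le-N(0.9)/0.84<0.37$.
5. If $b=1.5-a$ and $a\le0.84$, convexity gives $m(a)+m(b)\le m(0.84)+m(0.66)<4/3$. Hence $N(b)>-N(a)$, and also $b<a$.

In each case (25) holds. ∎

For these parameters and $|k-1|\le1/3$ we have $\Pi<2$, so (21) gives $p>0$. One pulse therefore ends all rattling permanently, and no further control is needed. Throughout the band $2/3\le k\le2$, one pulse together with the torque (20) gives $A=0$.

## 7 Conclusions

The taming of gear vibrations observed numerically in [2] can be guaranteed for all initial conditions. Conditions (9) and (10) do so for arbitrary trains and clearances, using only the linear contact system. For one pair the modulation threshold is exact. For the flexible shaft, $k_S=\omega^2/\beta_2$ is the only coupling that works at every excitation amplitude, and a weak torque then removes the vibration at the teeth completely.

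Some limitations remain. The best constant in (9) is only located in $[\sqrt3/2,\pi/2]$. The passive tuning window narrows in proportion to $B_0/B_1$, and the pulse of Theorem 4 need not be weak. We have not certified the particular runs of [2], where the stiffness is given only graphically and the values of $\beta_i$ are not listed. The existence of the hyperchaotic attractor reported there for a soft shaft is not proved here.
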